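\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand\prim{{\mathcal P}}
\newcommand\rels{{\mathcal R}}
\newcommand\Z{{\mathbb Z}}

\begin{document}
\title[Signed crossings and the spectral radius]{Signed Crossings, and
  Sharper Bounds on the Spectral Radius of Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We bound the spectral radius of a vertex-transitive graph from below
  in terms of an arbitrary set of prime circuits. Unlike Bartholdi's
  ``cactus tree'' bound, ours needs no small cancellation hypothesis,
  and its leading term is best possible.

  For hyperbolic tessellations we give a lower bound in closed form, and
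  an upper bound that almost matches it. The two determine the spectral
  radius of the surface group of genus $g$ to within
  $(4g-2)^{-(4g^2-2g-3/2)}$. In genus $2$, where the best known bounds
  were $0.662772$ and $0.662816$, we get
  \[0.6628122842\le\|M\|\le0.6628122847,\]
  and in genus $3$
  \[0.55277363429\le\|M\|\le0.55277363431.\]
\end{abstract}
\maketitle

\section{Introduction: Groups}
Let $\Gamma$ be a group with a finite generating set $S=S^{-1}$ not
containing $1$. We write $d=\#S\ge3$ and $q=d-1$. The simple random walk
on $\Gamma$ has \emph{Markov operator}
\[(Mh)(x)=\frac1d\sum_{s\in S}h(xs),\qquad h\in\ell^2(\Gamma),\]
and $\|M\|$ is its \emph{spectral radius}. By a theorem of Harry
Kesten~\cite{kesten},
\[\|M\|\ge\frac{2\sqrt q}d,\]
and the inequality is strict unless the Cayley graph is a tree. We ask by
how much the relations of $\Gamma$ raise $\|M\|$.

\begin{defn}
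  A word over $S$ of length at least $3$ is a \emph{prime relator} if it
  represents $1$ and none of its proper non-empty subwords does. The
  \emph{growth series} of a set $\rels$ of words is
  $\sum_{w\in\rels}t^{|w|}$.
\end{defn}

William Paschke~\cite{paschke} found the exact effect of one relator. If
$\Gamma$ has a prime relator of length $m$, then
\begin{equation}\label{eq:paschke}
  d\|M\|\ge\min_{s>0}\Big\{2\cosh s+(d-2)\,
  Q\Big(\frac{\coth(ms/2)}{\sinh s}\Big)\Big\},
\end{equation}
where $Q(y)=(\sqrt{y^2+1}-1)/y$, and equality holds for
$(\Z/m)*(\Z/2)*\dots*(\Z/2)$.

Laurent Bartholdi~\cite{cactus} treated a whole set of prime relators,
provided it satisfies a small cancellation condition. His main theorem
underestimates the Green function by a series built from the growth
series $f$ of the relators, and from a constant $\zeta\le1$ that pays for
their overlaps. Locating the branch point of that series, as
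in~\cite[\S5]{cactus}, gives the bound $\|M\|\ge(qt+1/t)/d$, where $t$ is
the least positive root of
\begin{equation}\label{eq:cactus}
  f(t)=d\left(\frac{1-\zeta t\sqrt q}{\sqrt q-\zeta t}\right)^2.
\end{equation}

Our first aim is to get rid of the small cancellation condition, and of
$\zeta$ with it. Here is the result for groups; the version for graphs
is in Subsection~\ref{subs:main}.

\begin{cor}\label{cor:main}
  Let $\rels$ be any set of prime relators of $\Gamma$. For $s\in S$,
  let $f_s$ be the growth series of the words in $\rels$ that begin
  with $s$. For $0<t<1/\sqrt q$, put
  \begin{equation}\tag{$*$}\label{eq:main}
  \begin{aligned}
    \theta(t)&=1-\min\big\{t,\ 1/q+(1-t\sqrt q)^2\big\},\\
    \sigma_s(t)&=\min\Big\{\frac{\theta(t)^2f_s(t)}{t^2(1-t^2)},\
      \frac{q-1}2\Big\},\\
    B(t)&=\frac2d\sum_{s\in S}\sqrt{(1+\sigma_s(t))(q-\sigma_s(t))}.
  \end{aligned}
  \end{equation}
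  If $B(t)\ge qt+1/t$, then $\|M\|\ge(qt+1/t)/d$.
\end{cor}

One may, for instance, take all the prime relators of $\Gamma$ at once.
The bound is also strictly better than~\eqref{eq:cactus}, even with
$\zeta=1$, when $d\ge7$ and the latter is close to Kesten's value, and in
explicit larger ranges when the $f_s$ are all equal
(Proposition~\ref{prop:compare}). We do not claim this in every case. Nor
do we recover the exact inequality~\eqref{eq:paschke}, or a
coefficient-wise estimate of the Green function.

\subsection{Surface groups}
Our second aim concerns the main example of~\cite{cactus}, the groups
\[\Gamma_g=\big\langle a_1,b_1,\dots,a_g,b_g\,\big|\,
  [a_1,b_1]\cdots[a_g,b_g]\big\rangle,\qquad g\ge2,\]
with their standard generators and Markov operators $M_g$. The norm
$\|M_g\|$ has been estimated in~\cite{bcch,nagnibeda,cactus,gouezel}; see
\cite{hn} for a recent account. The best previous bounds we know of in
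genus $2$ are
\[0.662772\le\|M_2\|\le0.662816.\]
The lower one is S\'ebastien Gou\"ezel's~\cite{gouezel}, and improves on
Bartholdi's $0.662418$. The upper one is Tatiana
Nagnibeda's~\cite{nagnibeda}. Gou\"ezel also proposed the value
$0.662812\dots$, from a non-rigorous extrapolation. We improve both
bounds, and confirm his value.

\begin{thm}\label{thm:surface}
  For $g\ge2$, let $\Lambda$ be the rational function~\eqref{eq:Lambda}
  with $d=m=4g$. Then
  \[0\le\|M_g\|-\frac1{4g}\min_{0<z<1}\Lambda(z)
    \le(4g-2)^{-(4g^2-2g-3/2)}.\]
  Moreover
  \begin{align*}
    0.6628122842&\le\|M_2\|\le0.6628122847,\\
    0.55277363429&\le\|M_3\|\le0.55277363431.
  \end{align*}
\end{thm}

\subsection{Passage to graphs}
The group law plays no part in the proofs, so we work with transitive
graphs, unimodular or not. Instead of enumerating circuits, we suppose
that the resolvent converges at some point, and derive inequalities
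between its entries that confine this point.

On trees and free products the corresponding relations are equalities,
and this is the classical way of computing the norm;
see~\cite[\S9]{woess}. For tessellations we treat a vertex, an edge and a
face exactly, in the spirit of Kikuchi's cluster
approximation~\cite{kikuchi}. The upper bound comes from a positive test
function. This is the principle (Gabber's lemma) used
in~\cite{bcch,nagnibeda}, and what is new is the choice of function.

\section{Preliminaries: Graphs}
Our graphs are connected, have no loops, and are $d$-regular with
$d=q+1\ge3$. Each edge $e$ has a start $\alpha(e)$, an end $\omega(e)$
and a reverse $\overline e$. A graph is \emph{transitive} if its
automorphism group has a single orbit on vertices. We write $A=dM$ for
the adjacency operator.

A \emph{path} $p$ is a sequence of $|p|\ge0$ consecutive edges, and
$\overline p$ is its reverse. It is \emph{reduced} if no edge is followed
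by its reverse. A \emph{prime circuit} at $v$ is a non-empty reduced path
from $v$ to $v$ whose edges have distinct starts. In a Cayley graph, the
prime circuits at $1$ are the prime relators. Growth series of sets of
paths are defined as for words.

Let $X_{d,m}$ be the graph of the regular tessellation of the hyperbolic
plane in which $d$ faces, each an $m$-gon, meet at every vertex. The
Cayley graph of $\Gamma_g$ is $X_{4g,4g}$.

\subsection{Main results}\label{subs:main}
Corollary~\ref{cor:main} is the case of Cayley graphs in the following
statement.

\begin{thm}\label{thm:main}
  Let $\prim$ be any set of prime circuits at a vertex $v$ of a
  transitive graph. For each of the $d$ edges $e$ starting at $v$, let
  $f_e$ be the growth series of the circuits in $\prim$ that begin with
  $e$. Define $\theta$, $\sigma_e$ and $B$ by~\eqref{eq:main}, with these
  edges in place of $S$.

  If $0<t<1/\sqrt q$ and $B(t)\ge qt+1/t$, then $\|M\|\ge(qt+1/t)/d$.
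\end{thm}

\begin{cor}\label{cor:long}
  Fix $d\ge3$, and consider transitive graphs with at least $n\ge1$ prime
  circuits of length $m$ at a vertex, where $m\to\infty$ and
  $n=o(q^{m/2}/m^2)$. Then
  \[\|M\|\ge\frac{2\sqrt q}d\left(1+(1-o(1))\frac{(d-2)^2}{2d(d-1)}\,
    \frac n{q^{m/2}}\right).\]
  For every $d$, the constant $(d-2)^2/(2d(d-1))$ is best possible.
\end{cor}

Equation~\eqref{eq:cactus} gives the same constant when the overlaps are
so small that $1-\zeta$ is negligible. With no hypothesis on overlaps,
Ab\'ert, Glasner and Vir\'ag~\cite{agv} obtained a relative gain of
$n/(2\cdot10^{11}\,2^{4m}q^{3m}m)$. Their result holds for infinite
unimodular random regular graphs, which need not be transitive.

For tessellations the faces give nearly the exact answer. Let $d=2k$, and
for $0<z<1$ put
\begin{equation}\label{eq:Lambda}
\begin{gathered}
  c=z+\frac1z,\qquad u=\frac{z+z^{m-1}}{1+z^m},\qquad
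  r=\frac{z^{m-2}(1-z^2)}{1-z^{2m-2}},\\
  \Lambda(z)=du+(c-2u)(1+r+\dots+r^{k-1}).
\end{gathered}
\end{equation}

\begin{thm}\label{thm:tess}
  Let $d=2k\ge6$ and $m\ge6$. Then $\Lambda$ attains its minimum on
  $(0,1)$ at some $z_*\le(d-2)^{-1/2}$, and the spectral radius of
  $X_{d,m}$ satisfies
  \[\Lambda(z_*)\le d\|M\|\le\Lambda(z)+\tfrac52z^{m-5}r(z)^{k-1}
    \qquad\text{for all }z\in(0,\tfrac12].\]
\end{thm}

\section{A Formula: Crossings}
In this section we fix a transitive graph and a number $\lambda>\|A\|$.
The entry $G(x,y)$ of $G=(\lambda-A)^{-1}$ is the sum of
$\lambda^{-|p|-1}$ over all paths $p$ from $x$ to $y$. By transitivity
$\gamma=G(x,x)$ does not depend on $x$. Set
\[\phi(x,y)=G(x,y)/\gamma,\qquad u_e=\phi(\alpha(e),\omega(e)).\]
The kernel $\phi$ is symmetric. Since $G$ is positive definite,
$0<\phi(x,y)<1$ for $x\ne y$. The equation $(\lambda-A)G=1$ reads
\begin{equation}\label{eq:mean}
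  \lambda\phi(x,y)=\frac{\delta_{xy}}\gamma
  +\sum_{\alpha(e)=x}\phi(\omega(e),y).
\end{equation}
We shall use two standard first-passage inequalities.

\begin{lem}\label{lem:hit}
  Let $x,y$ and $v\ne v'$ be vertices.
  \begin{enumerate}
  \item[(a)] $\phi(x,y)\ge\phi(x,v)\phi(v,y)$.
  \item[(b)] If $a,a'$ solve $\phi(x,v)=a+a'\phi(v,v')$ and
    $\phi(x,v')=a\phi(v,v')+a'$, then
    $\phi(x,y)\ge a\phi(v,y)+a'\phi(v',y)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $K$ be $\{v\}$ or $\{v,v'\}$. For $w\in K$, let $H(w)$ be the sum
  of $\lambda^{-|p|}$ over the paths from $x$ to $w$ that meet $K$ only
  at their end. Cutting paths at their first visit to $K$ gives
  $\phi(x,y)\ge\sum_{w\in K}H(w)\phi(w,y)$, with equality for $y\in K$.
  These equalities determine $H$.
\end{proof}

Suppose now that $\lambda=qt+1/t$ with $0<t<1/\sqrt q$. Let $N(x,y)$ be
the sum of $t^{|p|}$ over the reduced paths from $x$ to $y$. The cogrowth
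formula (see~\cite{counting}) states that
\begin{equation}\label{eq:cogrowth}
  N(x,y)=\frac{1-t^2}t\,G(x,y).
\end{equation}
Indeed, if $A_n$ counts reduced paths of length $n$, then $A_2=A^2-d$ and
$A_{n+1}=AA_n-qA_{n-1}$ for $n\ge2$. Hence
$\sum s^nA_n=(1-s^2)(1-sA+qs^2)^{-1}$ for small complex $s$. For
$0<|s|\le t$, the number $qs+1/s$ is either non-real or of modulus at
least $\lambda$. So the right-hand side is holomorphic near the disc
$|s|\le t$, and the series converges at $t$.

For an edge $a$, let $N_a(y)$ be the sum of $t^{|p|}$ over the reduced
paths from $\alpha(a)$ to $y$ that do not begin with $a$; the empty path
is allowed. We have $N(\alpha(a),y)=N_a(y)+tN_{\overline a}(y)$, and
likewise for $\overline a$. Solving these two equations gives
\begin{equation}\label{eq:Na}
  N_a(y)=\frac\gamma t\big(\phi(\alpha(a),y)-t\phi(\omega(a),y)\big).
\end{equation}

Given $x\ne y$, a \emph{crossing} from $x$ to $y$ is a reduced path from
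$x$ to $y$ with no interior vertex in $\{x,y\}$.

\begin{prop}\label{prop:cross}
  For $x\ne y$ we have
  \[N(x,y)=\sum_\beta t^{|\beta|}\big(N_a(x)N_b(y)-N_a(y)N_b(x)\big),\]
  where $\beta$ runs over the crossings from $x$ to $y$, and $a,b$ are
  the first edges of $\beta,\overline\beta$ respectively.
\end{prop}
\begin{proof}
  Cut a reduced path from $x$ to $y$ at all its visits to $\{x,y\}$.
  Among the pieces, the crossings from $x$ to $y$ outnumber those from
  $y$ to $x$ by exactly one. Therefore $N(x,y)$ is the weight of the
  reduced paths with one marked crossing from $x$ to $y$, minus the
  weight of those with one marked crossing from $y$ to $x$.

  A marked path of the first kind is $p\beta p'$, where $\overline p$
  goes from $x$ to $x$ and does not begin with $a$, and $p'$ goes from
  $y$ to $y$ and does not begin with $b$. For given $\beta$ these weigh
  $t^{|\beta|}N_a(x)N_b(y)$. One of the second kind is
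  $p\overline\beta p'$, where $\overline p$ goes from $y$ to $x$ and does
  not begin with $b$, and $p'$ goes from $x$ to $y$ and does not begin
  with $a$. These weigh $t^{|\beta|}N_b(x)N_a(y)$. Both totals are
  finite, because $\sum_\beta t^{|\beta|}\le N(x,y)$.
\end{proof}

This identity takes the place of small cancellation. We need not recover
from a path the way it was assembled, since the signs make every path
count exactly once.

\begin{lem}\label{lem:edge}
  Let $U$ be the maximum of $u_a$ over all edges $a$. Let $e$ be an edge,
  and $f_e$ the growth series of a set of prime circuits beginning with
  $e$. Then
  \[\frac{u_e}{\gamma(1-u_e^2)}\ge1+\frac{(1-tU)^2f_e(t)}{t^2(1-t^2)}.\]
\end{lem}
\begin{proof}
  Apply Proposition~\ref{prop:cross} to $x=\alpha(e)$ and $y=\omega(e)$.
  The left-hand side is $(1-t^2)\gamma u_e/t$. By~\eqref{eq:Na}, the
  crossing $\beta=e$ contributes
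  \[\frac{\gamma^2}t\big((1-tu_e)^2-(u_e-t)^2\big)
    =\frac{\gamma^2}t(1-t^2)(1-u_e^2).\]
  For any crossing, \eqref{eq:Na} and Lemma~\ref{lem:hit}(a) give
  \[0\le N_a(y)\le\frac\gamma t(u_e-tu_au_e)=u_eN_a(x),\qquad
    N_a(x)\ge\frac\gamma t(1-tU),\]
  and the same with $b,y,x$ in place of $a,x,y$. Its contribution is
  therefore at least $t^{|\beta|-2}\gamma^2(1-u_e^2)(1-tU)^2$, which is
  positive.

  Distinct prime circuits $ep$ give distinct crossings
  $\overline p\ne e$, so $\sum_{\beta\ne e}t^{|\beta|}\ge f_e(t)/t$. It
  remains to divide by the contribution of $e$.
\end{proof}

\section{Main Result: Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $\lambda=qt+1/t$, and suppose that $\|A\|<\lambda\le B(t)$.

  We first bound $U$. Define $w\in(0,1)$ by $w/(1-w^2)=\gamma$.
  Lemma~\ref{lem:edge} gives $u_e\ge w$ for every edge. By~\eqref{eq:mean}
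  with $x=y=v$,
  \begin{equation}\label{eq:diag}
    \lambda=\frac1\gamma+\sum_eu_e=qw+\frac1w+\sum_e(u_e-w),
  \end{equation}
  where $e$ runs over the edges starting at $v$. Hence
  $qw+1/w\le\lambda$, which forces $w\le1/(qt)$. Also
  \[U-w\le\lambda-qw-1/w\le\lambda-2\sqrt q=(1-t\sqrt q)^2/t.\]
  Equality here requires $w=1/\sqrt q<1/(qt)$, so
  $tU<1/q+(1-t\sqrt q)^2$. Since moreover $U<1$, we get $1-tU>\theta(t)$.

  Lemma~\ref{lem:edge} now gives
  $1/\gamma\ge(1+\sigma_e)(1/u_e-u_e)$, with strict inequality if
  $\sigma_e>0$. Some $\sigma_e$ is positive, because
  $B(t)\ge\lambda>2\sqrt q$. By~\eqref{eq:diag} again,
  \[d\lambda=\sum_e\Big(\frac1\gamma+du_e\Big)
    >\sum_e\Big(\frac{1+\sigma_e}{u_e}+(q-\sigma_e)u_e\Big)\ge dB(t),\]
  a contradiction.
\end{proof}

\subsection{Long circuits}
Write $f=\sum_ef_e$. For fixed $d$, as $t\to1/\sqrt q$ and $f(t)\to0$,
\begin{equation}\label{eq:expand}
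  B(t)=2\sqrt q+\frac{q-1}{d\sqrt q}\cdot
  \frac{\theta(t)^2}{t^2(1-t^2)}\,f(t)+O(f(t)^2),
\end{equation}
and the factor $\theta(t)^2/(t^2(1-t^2))$ tends to $q-1$.

\begin{proof}[Proof of Corollary~\ref{cor:long}]
  Let $\mu=(q-1)^2nq^{-m/2}/(dq)$, fix $a\in(0,1)$, and take
  $t=q^{-1/2}e^{-s}$ with $s=\sqrt{a\mu}$. Then $ms\to0$, so
  $f(t)=nt^m\sim nq^{-m/2}$. Hence
  \[\frac{B(t)}{2\sqrt q}=1+(1+o(1))\frac\mu2,\qquad
    \frac{qt+1/t}{2\sqrt q}=\cosh s=1+(a+o(1))\frac\mu2.\]
  Theorem~\ref{thm:main} applies for large $m$, and $a$ may be taken
  arbitrarily close to $1$.

  The Cayley graph of $(\Z/m)*(\Z/2)*\dots*(\Z/2)$ has $n=2$ and gives
  equality in~\eqref{eq:paschke}. Choosing $e^s=\sqrt q$ there yields
  $d\|M\|\le2\sqrt q\,(1+\mu/2+O(q^{-m}))$, so the constant is optimal.
\end{proof}

\subsection{Comparison with cactus trees}
Call $\prim$ \emph{balanced} if $f_e=f/d$ for all $e$; the faces of
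$X_{d,m}$ are an example. Since $\zeta\le1$, a root $t<1/\sqrt q$
of~\eqref{eq:cactus} satisfies the inequality assumed below. In the cases
listed, Theorem~\ref{thm:main} therefore applies at a slightly smaller
$t$, and gives a strictly better bound.

\begin{prop}\label{prop:compare}
  Let $1/q<t<1/\sqrt q$ and $\varepsilon=1-t\sqrt q$, and assume
  $f(t)\ge d\varepsilon^2/(\sqrt q-t)^2$. Then $B(t)>qt+1/t$ in each of
  these cases:
  \begin{enumerate}
  \item[(i)] $\prim$ is balanced, $d\ge8$ and $\varepsilon\le1/10$;
  \item[(ii)] $\prim$ is balanced and $d\ge37$;
  \item[(iii)] $d\ge7$, and $\varepsilon$ is below a positive constant
    depending only on $d$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Put $\lambda=qt+1/t<d$, $\kappa=1-1/q$, and
  \[\xi=\frac{\sqrt{\lambda^2-4q}}{q-1}
    =\frac{\sqrt q}{q-1}\cdot
    \frac{\varepsilon(2-\varepsilon)}{1-\varepsilon}<1.\]
  If $\prim$ is balanced, then $B(t)>\lambda$ as soon as $\sigma_e$
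  exceeds
  \[\frac{q-1}2\Big(1-\sqrt{1-\xi^2}\Big)\le
    \frac{\varepsilon^2}{(q-1)t^2}\cdot
    \frac{(1-\varepsilon/2)^2}{1-\xi^2/2}.\]
  We have $\sqrt q-t=\kappa\sqrt q\,(1+\frac\varepsilon{q-1})$ and
  $1-t^2\le\kappa(1+\frac\varepsilon{q-1})^2$. By the assumption on
  $f(t)$, it is thus enough to prove
  \begin{equation}\label{eq:key}
    \Big(1-\frac\varepsilon2\Big)\Big(1+\frac\varepsilon{q-1}\Big)^2
    <\frac\theta\kappa\sqrt{1-\xi^2/2}.
  \end{equation}
  Note that $\theta/\kappa$ is at least $1-\varepsilon^2/\kappa$, and at
  least $1-t$.

  In case (i), the left side of~\eqref{eq:key} is at most
  $1-\varepsilon/6$, and the right side is at least
  $1-1.61\varepsilon^2$.

  In case (ii), the left side is at most $1-0.44\varepsilon$. For
  $\varepsilon\le1/3$ the right side is at least $1-1.13\varepsilon^2$.
  On the intervals $[1/3,0.6]$, $[0.6,0.8]$, $[0.8,1]$ use
  $t\le(1-\varepsilon)/6$, together with $\xi\le0.36$, $0.83$, $1$
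  respectively. The right side is then at least $0.859$, $0.75$, $0.68$,
  and the left side at most $0.854$, $0.74$, $0.65$.

  In case (iii), decrease the numbers $f_e(t)$ until the assumption is
  an equality; this does not increase $B(t)$. By~\eqref{eq:expand},
  replacing them by their average changes $B(t)$ by $O(\varepsilon^4)$.
  The right side of~\eqref{eq:key} exceeds the left by at least
  $(\frac12-\frac2{q-1})\varepsilon-O(\varepsilon^2)$, and $q\ge6$. So
  after averaging, $B(t)-\lambda$ is at least a positive multiple of
  $\varepsilon^3$.
\end{proof}

\section{Tessellations: Proof of Theorem~\ref{thm:tess}}
We begin with a single polygon, and the recurrence
\begin{equation}\label{eq:rec}
  h_{j-1}+h_{j+1}=ch_j.
\end{equation}
Its solutions that vanish at $0$ are the multiples of
$[j]=(z^{-j}-z^j)/(z^{-1}-z)$. The solution with prescribed values
$h_0,h_n$ is $h_j=([n-j]h_0+[j]h_n)/[n]$, and it is positive on $[0,n]$
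if $h_0,h_n$ are. In particular, for $h_0=h_m=1$ it is
\[\chi_j=\frac{z^j+z^{m-j}}{1+z^m},\qquad\text{with }
  \chi_1=\chi_{m-1}=u.\]
Writing $z=e^{-s}$ gives $u=\cosh((m/2-1)s)/\cosh(ms/2)$ and
$r=1/[m-1]=\sinh s/\sinh((m-1)s)$. So $u$ and $r$ increase with $z$, and
$u$ maps $(0,1)$ onto itself. Also $u\ge z$ and $r\le z^{m-2}$.

If $h_0,\dots,h_{m-1}$ satisfies~\eqref{eq:rec} for $1\le j\le m-2$, then
$h_j-\chi_jh_0$ is a multiple of $[j]$. Hence
\begin{equation}\label{eq:turn}
  h_1-uh_0=r(h_{m-1}-uh_0).
\end{equation}
For $h_j=\chi_{j+1}$ this says
\begin{equation}\label{eq:r}
  cu-1-u^2=r(1-u^2).
\end{equation}
It follows that
\begin{equation}\label{eq:Lambda2}
  \Lambda(z)=du+\frac{1-u^2}u(1+\sigma),\qquad
  \sigma=2r+\dots+2r^{k-1}+r^k.
\end{equation}

Let $z_1=(q-1)^{-1/2}$. At this point $r\le(q-1)^{-2}$, so
$\sigma_1=\sigma(z_1)\le2r/(1-r)\le1/q$. For $z\ge z_1$ we have
$\Lambda(z)\ge(q-\sigma_1)u+(1+\sigma_1)/u$, with equality at $z_1$. The
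last expression increases with $u$ for $u\ge z_1$, because
$(1+\sigma_1)/(q-\sigma_1)\le z_1^2$. Thus $\Lambda(z)\ge\Lambda(z_1)$
for $z\ge z_1$. Since $\Lambda\to\infty$ as $z\to0$, the minimum is
attained in $(0,z_1]$.

\subsection{The lower bound}
Let $\lambda>\|A\|$; we show that $\lambda\ge\Lambda(z)$ for some $z$.
Let $x_0,x_1,\dots,x_m=x_0$ be the vertices of a face, in order. By the
symmetry of the tessellation, $\phi_j=\phi(x_j,x_0)$ depends only on $j$.
Choose $z$ so that $u=u(z)$ equals $\phi_1$.

First we go around a face. Put $c'=(1+\phi_2)/\phi_1$. As
$\phi_2\ge\phi_1^2$, we have $c'>2$, so $c'=z'+1/z'$ with $0<z'<1$. In
Lemma~\ref{lem:hit}(b) take $x=x_j$, $\{v,v'\}=\{x_{j-1},x_{j+1}\}$ and
$y=x_0$. Then $a=a'=1/c'$, so
\[c'\phi_j\ge\phi_{j-1}+\phi_{j+1}\qquad(0<j<m).\]
The sequence $\phi_j-\chi_j(z')$ satisfies the same inequalities and
vanishes at $0$ and $m$. Since $c'>2$, it cannot have a negative minimum.
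Hence $u(z)\ge u(z')$, so $z\ge z'$ and $c\le c'$. Thus
$\phi_2=c'u-1\ge cu-1$, and by~\eqref{eq:r}
\[\rho:=\frac{\phi_2-u^2}{1-u^2}\ge r.\]

Next we go around a vertex $o$, with neighbours $v_i$ ($i\in\Z/d$) in
cyclic order. In Lemma~\ref{lem:hit}(b) take $x=v_{i\pm1}$, $v=v_i$,
$v'=o$ and $y=v_0$. Then $a=\rho$ and $a'=(1-\rho)u$, so
\[\phi(v_{i\pm1},v_0)-u^2\ge\rho\,\big(\phi(v_i,v_0)-u^2\big).\]
Therefore $\phi(v_i,v_0)\ge u^2+(1-u^2)r^{|i|}$ for $|i|\le k$.
By~\eqref{eq:mean} and~\eqref{eq:Lambda2},
\[\lambda u=\sum_{-k<i\le k}\phi(v_i,v_0)\ge du^2+(1-u^2)(1+\sigma)
  =u\Lambda(z).\]
Letting $\lambda$ decrease to $\|A\|$ gives $\|A\|\ge\Lambda(z_*)$.

\subsection{The upper bound}
If a positive function $h$ satisfies $Ah\le\mu h$, then $\|A\|\le\mu$. To
see this for a test vector $\psi$, sum the inequality
$2|\psi(x)\psi(y)|\le\psi(x)^2h(y)/h(x)+\psi(y)^2h(x)/h(y)$ over the
edges. We fix $z\le1/2$ and construct such an $h$ face by face.

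\medskip\noindent\emph{Ordering the faces.}
Since $d$ is even, each edge extends to a line made of edges, called a
\emph{wall}. Fix a face $F_0$, and let $\ell(F)$ be the number of walls
separating a face $F$ from $F_0$. A side of $F$ is \emph{low} if its wall
is one of these. Every $F\ne F_0$ has a low side.

In a convex hyperbolic polygon without obtuse angles, non-adjacent sides
lie on disjoint lines~\cite{andreev}. The half-planes beyond two such
sides are then disjoint, and cannot both contain $F_0$. So \emph{each
$F\ne F_0$ has either one low side or two adjacent ones}.

The $k$ walls through a vertex $v$ cut the plane into $2k$ sectors. Let
$F(v)$, the \emph{first face} of $v$, be the face at $v$ in the sector
that contains $F_0$. All other faces at $v$ have larger $\ell$. List the
neighbours of $v$ in cyclic order as $v_{-k},\dots,v_{-1},v_1,\dots,v_k$,
with $F(v)$ between $v_{-1}$ and $v_1$. Then:
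\begin{itemize}
\item neither side of $F(v)$ at $v$ is low;
\item for $1\le i<k$, the face between $v_{\pm i}$ and $v_{\pm(i+1)}$ has
  $vv_{\pm i}$ low and $vv_{\pm(i+1)}$ not low;
\item the face between $v_k$ and $v_{-k}$, called the \emph{last face} of
  $v$, has both its sides at $v$ low.
\end{itemize}
The first and last faces of $v$ have no common side at $v$.

\medskip\noindent\emph{The function $h$.}
Put $h=1$ on $F_0$, and treat the other faces $F$ by increasing
$\ell(F)$. At the vertices on the low sides of $F$, the function is
already defined. The remaining vertices of $F$ are those whose first face
is $F$. They form the interior of a path, and we define $h$ on them by
solving~\eqref{eq:rec} along that path. Thus $h>0$, and
$h(v_1)+h(v_{-1})\le ch(v)$ for every $v$. Set
\[D_i(v)=\frac{h(v_i)}{h(v)}-u.\]
Since $u<c-u$, we have
\begin{equation}\label{eq:D1}
  D_1(v)+D_{-1}(v)\le c-2u,\qquad|D_{\pm1}(v)|\le c-u.
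\end{equation}

\medskip\noindent\emph{Turning around a vertex.}
Let $F$ be the face between $v_i$ and $v_{i+1}$, with $1\le i<k$;
negative indices are treated in the same way. Label its vertices
$x_0=v$, $x_1=v_{i+1}$, \dots, $x_{m-1}=v_i$. If $F$ has one low side,
then~\eqref{eq:turn} gives
\begin{equation}\label{eq:exact}
  D_{i+1}(v)=rD_i(v).
\end{equation}

Otherwise the second low side is $x_{m-1}x_{m-2}$, and $F$ is the last
face of $v_i$. This can happen only for $i=1$. Indeed, if $i\ge2$, the
low sides of the face between $v_{i-1}$ and $v_i$ all contain $v_{i-1}$,
so none contains $v_i$. That face is then the first face of $v_i$, and it
shares the side $vv_i$ with $F$.

Suppose then that $i=1$ and that $F$ is the last face of $y=v_1$. Number
the neighbours of $y$ so that $v=y_k$ and $x_{m-2}=y_{-k}$. The face
$F(v)$ shares the side $vy$ with $F$, so it is not $F(y)$, and
$\ell(F(y))<\ell(F(v))$. Let $\hat h_0,\dots,\hat h_{m-1}$
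solve~\eqref{eq:rec} with $\hat h_0=h(v)$ and $\hat h_{m-1}=h(y)$.
By~\eqref{eq:turn}, applied from each end,
\[\hat h_1=\big(u+rD_1(v)\big)h(v),\qquad
  \hat h_{m-2}=\big(u+rD_k(y)\big)h(y).\]
The difference $h(x_j)-\hat h_j$ vanishes at $0$ and
satisfies~\eqref{eq:rec} for $1\le j\le m-3$. So its value at $1$ is its
value at $m-2$ divided by $[m-2]$. As $h(v)=(u+D_k(y))h(y)$, we get
\begin{equation}\label{eq:error}
  D_2(v)-rD_1(v)=\frac{D_{-k}(y)-rD_k(y)}{[m-2]\,\big(u+D_k(y)\big)}.
\end{equation}

\medskip\noindent\emph{Estimating the error.}
Put $\delta=cr^{k-1}$ and $\eta=\frac{11}{10}z^{m-5}r^{k-1}$. From
$z\le1/2$, $m\ge6$ and $k\ge3$ we get $r\le z^4\le1/16$,
$\delta\le z/50$ and $\eta\le ru$. Moreover
$c/[m-2]=z^{m-4}(1-z^4)/(1-z^{2m-4})\le z^{m-4}$, so
\begin{equation}\label{eq:eta}
  \frac{(1+r)\delta}{[m-2](u-\delta)}
  \le\frac{17}{16}\cdot\frac{50}{49}\,z^{m-5}r^{k-1}\le\eta.
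\end{equation}
We claim that every vertex $v$ satisfies
\[|D_{\pm2}(v)-rD_{\pm1}(v)|\le\eta,\qquad|D_{\pm k}(v)|\le\delta,\]
and argue by induction on $\ell(F(v))$. In the first inequality, the left
side either vanishes by~\eqref{eq:exact}, or is given
by~\eqref{eq:error} with an earlier vertex $y$. In the latter case the
claim for $y$ and~\eqref{eq:eta} bound it by $\eta$. The second
inequality follows from the first, from~\eqref{eq:D1}, and
from~\eqref{eq:exact} for $i\ge2$:
\[|D_{\pm k}(v)|\le r^{k-2}\big(r(c-u)+\eta\big)\le\delta.\]

Finally, $D_{\pm i}(v)\le r^{i-1}D_{\pm1}(v)+r^{i-2}\eta$ for
$2\le i\le k$. Summing, and using~\eqref{eq:D1},
\[\frac{(Ah)(v)}{h(v)}=du+\sum_{i=1}^k\big(D_i(v)+D_{-i}(v)\big)
  \le\Lambda(z)+\frac{2\eta}{1-r}
  \le\Lambda(z)+\frac52z^{m-5}r^{k-1}.\]
This completes the proof of Theorem~\ref{thm:tess}.\qed

\section{Computations: Surface groups}
We deduce Theorem~\ref{thm:surface}. Take $d=m=4g$ and $z=z_*$ in
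Theorem~\ref{thm:tess}. Since
\[z_*^{m-5}r(z_*)^{k-1}\le z_*^{k(m-2)-3}\le(4g-2)^{-(4g^2-2g-3/2)}\]
and $5/(2d)<1$, the first assertion follows.

For $g=2,3$ it remains to certify the minimum of $\Lambda$. Put
$\nu=u-z=z^{m-1}(1-z^2)/(1+z^m)$. Then $\Lambda(z)=qz+1/z+E(z)$, where
\[E(z)=(d-2)\nu+\Big(\frac1z-z-2\nu\Big)(r+\dots+r^{k-1})\]
is holomorphic in the unit disc. On the circle $|z|=0.6$ we have
$|\nu|<0.039$ and $|r|<0.064$ if $g=2$, and $|\nu|<0.005$ and $|r|<0.009$
if $g=3$. In both cases $|E|<0.4$ there. Cauchy's estimate gives
\[\Lambda''(z)\ge2\cdot6^{3/2}-\frac{2\cdot0.4}{0.19^2}>7
  \qquad\text{for }0<z\le6^{-1/2}.\]
This interval contains $z_*$. For any $z_0$ in it, we therefore have
\begin{equation}\label{eq:final}
  \Lambda(z_0)-\frac{\Lambda'(z_0)^2}{14}\le d\|M\|
  \le\Lambda(z_0)+\frac52z_0^{m-5}r(z_0)^{k-1}.
\end{equation}
One evaluation per genus suffices. In the table $z_0$ is exact, and the
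other values are rounded to the last digit shown.
\[\begin{array}{c|l|l}
  & g=2 & g=3\\ \hline
  z_0 & 0.3738 & 0.301496\\
  \nu(z_0) & 0.000876892080 & 0.000001701017\\
  r(z_0) & 0.002346782328 & 0.000005641925\\
  qz_0+1/z_0 & 5.291827394329 & 6.633249589301\\
  E(z_0) & 0.010670880786 & 0.000034022326\\
  \Lambda(z_0) & 5.302498275115 & 6.633283611627\\
  q-1/z_0^2 & -0.156842 & -0.001120\\
  E'(z_0) & \phantom{-}0.156974 & \phantom{-}0.001095\\
  \Lambda'(z_0)^2/14 & <1.4\cdot10^{-9} & <5\cdot10^{-11}\\
  \frac52z_0^{m-5}r(z_0)^{k-1} & <1.7\cdot10^{-9} & <10^{-29}
\end{array}\]
By~\eqref{eq:final},
\begin{align*}
  5.3024982737&\le8\|M_2\|\le5.3024982769,\\
  6.63328361157&\le12\|M_3\|\le6.63328361163,
\end{align*}
and Theorem~\ref{thm:surface} follows.\qed

\end{document}
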